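\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Algorithmic nonlocality of two quantum particles: A sharp volume law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Can a local algorithm compute the predictions of quantum mechanics (QM)? Nikoli\'c conjectured that it cannot, while the Deutsch-Hayden formulation shows that it can if local elements may be arbitrarily large. We determine how much information such elements must transport. For two particles on a lattice we construct an experiment whose duration is polynomial in the size of a given region. Any algorithm that predicts one detection probability in this experiment with error $\delta<1/2$ must pass through the boundary of the region $1-2\delta-o(1)$ times as much information as is contained in all the choices made inside. The constant is optimal. The flux of information therefore grows as the volume rather than the area. This proves the conjecture for all algorithms whose capacity per link grows more slowly than the linear size of the system. For one particle, logarithmic capacity suffices. We assume no hidden variables, no unique outcomes, and no limit on the speed of signals.
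\end{abstract}

\maketitle

Can the predictions of quantum mechanics (QM) be computed locally? Bell's theorem \cite{bell} excludes local hidden variables, but leaves room for formulations of other kinds. To cover these as well, Nikoli\'c \cite{nik} proposed to regard every formulation as an algorithm, and conjectured that the quantum probabilities are beyond the reach of all local algorithms. His evidence was that each formulation he examined retains the two-particle wave function $\psi({\bf r}_1,{\bf r}_2)$ or some nonlocal substitute for it.

If a local element may be an object of any size, the conjecture is false. Deutsch and Hayden \cite{DH} attach Heisenberg operators to each subsystem and update them only in local interactions, and their idea has since been extended in several directions \cite{RR,waeg}. These elements are very large. B\'edard \cite{bed} showed that their dimension is exponential in the total number of qubits. Likewise, the representations of $\psi$ by fields on ordinary space due to Norsen \cite{nor} and Stoica \cite{sto} use infinitely many fields. Whether such constructions should count as local is disputed \cite{crit}. We therefore ask how much information the elements of {\em any} formulation have to carry from place to place.

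The closest earlier results come from communication complexity. Exact classical simulation of entanglement can be exponentially expensive \cite{BCT}. For systems with four or more levels no bounded number of bits suffices \cite{gois}, although a finite average does \cite{cast}. Large separations persist at constant error \cite{raz}: for inputs of length $n$ and any fixed $\gamma>0$, replacing $O(\log n)$ qubits can cost $n^{1-\gamma}$ bits \cite{BS}. Recently, Anselm {\it et al.} \cite{ans} found quantum messages for which describing the preparation circuit is classically optimal in order of magnitude. These results already suggest that a local formulation needs heavy traffic, but they do not determine its rate for a given number of particles moving in space.

Here we show that two particles can force the heaviest traffic possible, including the leading constant. In a suitable experiment, no algorithm does asymptotically better than to send a complete list of the experimenter's choices to one place and solve the Schr\"odinger equation there.

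We consider two distinguishable particles on a $d$-dimensional cubic lattice, the first having spin $1/2$. Each time step consists of gates acting on disjoint sites or pairs of neighboring sites. A gate is any unitary operation on those sites that conserves the number of particles of each kind. The gates thus describe hopping, external fields, and a short-range interaction. The initial state is fixed, and some gates depend on settings chosen by the experimenter. After $T$ steps, a detector at one site clicks or does not click.

Let ${\cal R}$ be a region that does not contain the detector. We write $x$ for the settings inside ${\cal R}$, $z$ for those outside, and $P(x,z)$ for the quantum probability of a click. Both $x$ and $z$ range over finite sets.

By a {\em distributed algorithm} we mean a finite sequence of operations, each of which creates an element at some site. The new element is a measurable function of earlier elements at that site and its neighbors, of the settings at that site, of fresh random numbers, and of initial data $\lambda$. The data $\lambda$ are available everywhere and may be random, but their distribution does not depend on the settings. Elements take values in arbitrary standard Borel spaces, so they may be numbers, matrices, functions, or lists of worlds. Any number of operations may be performed per time step, and the rules may be tailored to the experiment.

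The last element is a number $b\in[0,1]$ located at the detector. The algorithm has error at most $\delta$ if
\begin{equation}\label{err}
\big|\,\E[b\,|\,x,z]-P(x,z)\big|\le\delta \quad \mbox{for all } x,z ,
\end{equation}
where $\E$ denotes the mean. Thus $b$ may be a computed probability or a sampled outcome, and no event needs to have a unique result. Some condition on the location of $b$ is necessary, since otherwise every theory could be made local by letting each site merely store its own settings.

The {\em boundary record} $\tau$ consists of $\lambda$ and of all elements created on one side of the boundary $\partial{\cal R}$ and read on the other. For independently distributed $x$ and $z$, we measure the traffic by the mutual information
\begin{equation}
I=I(x,z:\tau),
\end{equation}
known in computer science as the information cost \cite{ic}. All logarithms are to base 2. This quantity makes sense even for continuous elements. We say that an algorithm has {\em capacity} $B$ if whatever crosses one link during one time step can be written with $B$ bits. In that case
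\begin{equation}\label{area}
I\le BT\,|\partial{\cal R}| ,
\end{equation}
where $|\partial{\cal R}|$ is the number of links leaving ${\cal R}$.

Our lower bound uses only one property of distributed algorithms: {\it given $\tau$, the variable $x$ is independent of the pair $(z,b)$.} To verify it, let $X$ consist of $x$ and all random numbers drawn inside, and let $Z$ consist of $z$ and all those drawn outside. Given $\lambda$, these are independent. Each further entry of $\tau$ is a function of the earlier entries and of only one of $X$ and $Z$, so conditioning on it preserves their independence. Finally, $b$ is a function of $Z$ and $\tau$.

Three examples show which capacities are reasonable. First, let classical particles hop and collide with probabilities fixed by the local settings. Neighboring sites need only exchange their contents, so $B=O(1)$. This is so even though the joint probability distribution is a function of both positions.

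Second, take one quantum particle on $\Omega$ sites, and store $\psi({\bf r})$ at the site ${\bf r}$. Round every amplitude read from a neighbor to $\beta$ binary places. One step changes the state by an error of norm $O(2^{-\beta}\sqrt{\Omega})$, and by unitarity these errors at most add. Hence $B=O(\log(\Omega T/\delta))$ suffices.

Third, any theory can be computed by relaying all settings to the detector. If each site of a cube of side $\ell$ receives one bit per step, this sends $\ell^d$ bits per step through $2d\ell^{d-1}$ links. A capacity of order $\ell$ is thus enough to export everything that is done inside the cube.

This suggests a generous version of the definition in \cite{nik}: {\it A theory is local if, for some fixed $\delta<1/2$, its experiments of linear size $\ell$ and duration polynomial in $\ell$ are reproduced by distributed algorithms of error at most $\delta$ and capacity $o(\ell)$.} Classical hopping and one-particle QM are local in this sense.

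To state our result, take a chain of $2L$ consecutive neighboring sites, the first $L$ inside ${\cal R}$ and the others outside. The particles stay on the chain, but the algorithm may use the whole lattice.

{\bf Theorem.} {\it For every sufficiently large $L$ there is a two-particle experiment on the chain, lasting $T\le L^{242}$ steps, in which $x$ consists of $M\ge LT/22$ independent fair bits and the following holds. For $0\le\delta<1/2$, every distributed algorithm of error at most $\delta$ satisfies
\begin{equation}\label{main}
I\ge\big[1-2\delta-O(1/\log L)\big]M .
\end{equation}
Conversely, some distributed algorithm of error at most $\delta$ has $I=(1-2\delta)M$.}

Let the chain wind through two adjacent cubes of side $\ell$, the first being ${\cal R}$. Then $L=\ell^d$, so the flux $I/T$ is at least proportional to the volume of ${\cal R}$. By (\ref{area}),
\begin{equation}\label{cap}
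B\ge\big[1-2\delta-o(1)\big]\frac{\ell}{44d}.
\end{equation}
Hence {\it two-particle QM is not local.} This is the algorithmic nonlocality conjecture, with the capacity condition added.

The theorem also limits attempts to replace $\psi({\bf r}_1,{\bf r}_2)$ by ordinary fields. Suppose that a formulation has $K$ real fields per site, updated from their neighbors a bounded number of times per step. Suppose also that, for some $\beta\ge1$, the fields stay below $2^\beta$ in magnitude and the error stays below a fixed $\delta<1/2$ when the values read from neighbors are perturbed by up to $2^{-\beta}$. Rounding gives $B=O(K\beta)$, so $K\beta$ is at least of order $\ell$. A fixed number of fields therefore requires exponential precision, while polynomial precision requires at least of order $\ell/\log\ell$ fields per site.

We now turn to the proof. Throughout, $L$ is sufficiently large and
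\begin{gather}
N=L^2,\quad C=\lfloor\log L\rfloor,\quad n=C^2L^2,\quad \epsilon=4/C,\nonumber\\
t=L^3,\quad \theta=L^{-62},\quad \eta=L^{-236},\quad k=L^{240}.
\end{gather}
We have not tried to optimize the exponents. We write $\Pi_u=|u\rangle\langle u|$ for a unit vector $u$. The experiment uses several one-particle bases in sufficiently general position.

{\bf Lemma 1.} {\it There are $C$ orthonormal bases of $\mathbb{C}^L$, with union ${\cal F}$, such that (i) $|\langle u|u'\rangle|\ge L^{-2}$ for $u,u'$ in different bases, and (ii) $\sum_{u\in{\cal A}}\Pi_u\ge L^{-4}$ for every set ${\cal A}\subset{\cal F}$ of $2L$ vectors.}

To prove this, choose the bases independently from the Haar measure. The squared overlaps of a fixed unit vector with one basis are uniform on the simplex, so any $j<L$ of them have joint density at most $L^j$. For $s<1/L$, the probability that $j$ specified squared overlaps are all at most $s$ is therefore at most $(Ls)^j$. This also holds for $j=L$, when the event is empty. It follows that (i) fails with probability at most $(CL)^2L^{-3}$.

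The unit sphere has an $L^{-2}$-net with at most $(3L^2)^{2L}$ points. If (ii) fails for ${\cal A}$, then some point $w$ of the net has $|\langle u|w\rangle|\le2L^{-2}$ for all $u\in{\cal A}$. Hence (ii) fails with probability at most
\begin{equation}
2^{CL}(3L^2)^{2L}(4L^{-3})^{2L}\le(144/L)^L .
\end{equation}
Both failure probabilities tend to zero, which proves the lemma.

Two kinds of operations are needed for the experiment. First, any one-particle unitary operator on $j$ consecutive sites can be built from nearest-neighbor gates in $2j$ steps \cite{reck}, and the two particles can be treated simultaneously. A change of basis within one half of the chain thus takes at most $2L$ steps. A translation from one half to the other takes at most $4L$ steps.

Second, let both particles be in one half, with position states $|i,j\rangle$. Apply to the second particle the swaps $(1\,2),(3\,4),\ldots$, followed by $(2\,3),(4\,5),\ldots$. Their product is an $L$-cycle. In $L$ repetitions, a particle starting at $j$ therefore stops exactly once at each site $i$ and ends at $j$. After each repetition, apply at every site a spin rotation conditioned on both particles being there. Each of these $L^2$ gates acts on exactly one component $|i,j\rangle$. This {\em sweep} performs $L^2$ independently chosen spin rotations in $3L$ steps. It is here that the second particle is needed.

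Label the $n$ pairs $(u,u')\in{\cal F}\times{\cal F}$ by $a=1,\ldots,n$, and put $\Pi_a=\Pi_u\otimes\Pi_{u'}$. The labels fall into $C^2$ groups $G$, one for each ordered pair of bases. One {\em round} uses settings $x_a=\pm1$ inside ${\cal R}$ and $y_a=\pm1$ outside. It starts with both particles inside and the spin up, and treats the groups one after another as follows.

Rotate the two bases of the group into the position basis, so that each $a\in G$ corresponds to some $|i,j\rangle$. In a sweep, flip the spin of those components for which $x_a=-1$. Move both particles outside, and in a second sweep apply $\exp(i\theta y_a\sigma_z)$ to the component $a$. Move the particles back, repeat the first sweep, and undo the rotation. This takes at most $21L$ steps and leaves the spin up. The whole round acts on the position space $\mathbb{C}^N$ as
\begin{equation}\label{round}
W(x,y)=\prod_G\exp\Big(i\theta\sum_{a\in G}x_ay_a\Pi_a\Big).
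\end{equation}
Alternating phases with changes of basis is the idea behind the forrelation problem \cite{AA}, of which this is a small-angle relative.

The experiment starts from $\psi_0=|1,1\rangle$ and performs $k$ rounds with independent fair settings. With $x=(x^1,\ldots,x^k)$, and similarly for $y$, the resulting state is $\psi=U(x,y)\psi_0$, where
\begin{equation}
U(x,y)=W(x^k,y^k)\cdots W(x^1,y^1).
\end{equation}
The last outside setting is a unit vector $\phi\in\mathbb{C}^N$, so that $z=(y,\phi)$. It is drawn independently from a finitely supported distribution in which $\Pi_\phi^{\otimes(t+1)}$ has the same mean as in the Haar measure. Such a distribution exists by Carath\'eodory's theorem. Taking partial traces gives, for every unit vector $\psi$,
\begin{equation}\label{mom}
\E_\phi|\langle\phi|\psi\rangle|^{2s}=\binom{N+s-1}{s}^{-1},\quad s\le t+1 .
\end{equation}

To measure $\Pi_\phi$, move the particles outside and apply one-particle operators that bring $\phi$ to its Schmidt form $\sum_ic_i|i,i\rangle$. Then $L-1$ successive rotations between $|i,i\rangle$ and $|i+1,i+1\rangle$ bring it to $|L,L\rangle$. The detector clicks if both particles are at the last site, so that
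\begin{equation}
P(x,z)=|\langle\phi|\psi\rangle|^2 .
\end{equation}
This stage takes at most $7L$ steps. Altogether $T\le22LC^2k\le L^{242}$ and $M=kn\ge LT/22$, as claimed.

The converse part of the theorem is now immediate. With probability $1-2\delta$, decided by $\lambda$, relay all settings to the detector and put $b=P(x,z)$. Otherwise send nothing and put $b=1/2$. The error is at most $\delta$. Only $x$ crosses the boundary, so $I=(1-2\delta)M$.

The idea of the lower bound is that an incomplete record leaves some of the phases in (\ref{round}) uncertain. These phases do not commute, and over many rounds they spread $\psi$ over the whole unit sphere. Mixing of group products has been used for communication bounds before \cite{GV,AGL}. What we need is mixing that persists when almost $M$ bits have been revealed.

Let $D=\binom{N+t-1}{t}$ be the dimension of the symmetric subspace of $(\mathbb{C}^N)^{\otimes t}$. Let $V$ be the space of traceless operators on that subspace, with the Hilbert-Schmidt inner product. For a unitary $U$ and any operator $A$ on $\mathbb{C}^N$, define
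\begin{equation}
\rho(U)v=U^{\otimes t}v\,(U^\dagger)^{\otimes t},\quad
\hat Av=\Big[\sum_{l=1}^tA_{(l)},v\Big],
\end{equation}
where $A_{(l)}$ acts on the $l$th factor. Then $\rho$ is a unitary representation on $V$, and $\rho(e^{iA})=e^{i\hat A}$ for Hermitian $A$. The map $A\mapsto\hat A$ is complex linear, preserves commutators, and satisfies $\|\hat A\|\le2t\|A\|$ in operator norm.

We first show that no vector of $V$ is nearly annihilated by a fraction $\epsilon$ of the generators $\hat\Pi_a$. This is a quantitative form of the commutator argument for the universality of quantum gates \cite{lloyd}.

{\bf Lemma 2.} {\it For every unit vector $v\in V$, fewer than $\epsilon n$ labels $a$ satisfy $\|\hat\Pi_av\|\le L^{-55}$.}

For the proof, introduce the seminorm $|A|_v=\|\hat Av\|$. It obeys
\begin{equation}\label{comm}
|[A,A']|_v\le2t\big(\|A\|\,|A'|_v+\|A'\|\,|A|_v\big).
\end{equation}
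Let $\Pi$ be a rank-one projector, let $\|A\|\le1$, and suppose that $|\Pi|_v,|A|_v\le\omega$. We have
\begin{equation}
\Pi A=\tfrac12[\Pi,A]+\tfrac12[\Pi,[\Pi,A]]+{\rm Tr}(\Pi A)\,\Pi
\end{equation}
and $\|[\Pi,A]\|=\|[\Pi-\frac12,A]\|\le1$. Therefore (\ref{comm}) gives
\begin{equation}\label{mult}
|\Pi A|_v\le(2t+5t^2+1)\omega\le8t^2\omega .
\end{equation}

Now embed $\mathbb{C}^L$ isometrically in $\mathbb{C}^N$ in any way, extending its operators by zero. Suppose that $|\Pi_u|_v\le\omega$ for all $u$ in a set ${\cal A}\subset{\cal F}$ of $2L$ vectors. The set ${\cal A}$ meets at least two bases. By Lemma 1(i), for any $u,u'\in{\cal A}$ there is then a $u''\in{\cal A}$, possibly $u$ itself, whose overlaps with both are at least $L^{-2}$ in magnitude. Applying (\ref{mult}) twice to
\begin{equation}
|u\rangle\langle u'|=\frac{\Pi_u\Pi_{u''}\Pi_{u'}}{\langle u|u''\rangle\langle u''|u'\rangle}
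\end{equation}
bounds the seminorm of this operator by $64t^4L^4\omega$. With $\Gamma=\sum_{u\in{\cal A}}\Pi_u$, every operator on $\mathbb{C}^L$ has the expansion
\begin{equation}
A=\sum_{u,u'\in{\cal A}}\langle u|\Gamma^{-1}A\Gamma^{-1}|u'\rangle\,|u\rangle\langle u'| .
\end{equation}
By Lemma 1(ii), each of the $4L^2$ coefficients is at most $L^8\|A\|$ in magnitude. Thus, for all operators on the embedded space,
\begin{equation}\label{span}
|A|_v\le\Lambda\omega\|A\|,\qquad\Lambda=256L^{26}.
\end{equation}

Assume, contrary to the lemma, that at least $\epsilon n=4CL^2$ pairs $(u,u')$ have $|\Pi_u\otimes\Pi_{u'}|_v\le\omega=L^{-55}$. Call $u'$ rich if it is the second member of at least $2L$ such pairs. At least $2L$ vectors are rich, since otherwise the number of pairs would be less than $2L\cdot CL+CL\cdot2L$. For rich $u'$, apply (\ref{span}) to $\mathbb{C}^L\otimes u'$. This gives $|\Pi_w\otimes\Pi_{u'}|_v\le\Lambda\omega$ for every unit vector $w$. A second application, to $w\otimes\mathbb{C}^L$, gives
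\begin{equation}
|\Pi_w\otimes A|_v\le\Lambda^2\omega\|A\| .
\end{equation}
By polarization, each $|i\rangle\langle j|$ is a combination of projectors $\Pi_w$ whose coefficients have total magnitude at most 2. Dividing an operator $Y$ on $\mathbb{C}^N$ into $L^2$ blocks, we obtain $|Y|_v\le2L^2\Lambda^2\omega\|Y\|=2^{17}\|Y\|/L$.

Every unitary $U$ equals $e^{iY}$ for some Hermitian $Y$ with $\|Y\|\le\pi$. Hence $\|\rho(U)v-v\|\le|Y|_v\le1/2$ for all $U$. But the symmetric subspace is irreducible and $v$ is traceless, so the Haar mean of $\rho(U)v$ vanishes by Schur's lemma. This contradicts $\|v\|=1$ and proves Lemma 2.

The next step shows that a small amount of uncertainty causes some mixing in every round. We denote the Shannon entropy by $H$.

{\bf Lemma 3.} {\it Let $x,y\in\{\pm1\}^n$ be independent, with arbitrary distributions satisfying $H(x)+H(y)\ge(1+2\epsilon)n$. Then, for any unit vectors $f(x),g(y)\in V$,}
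\begin{equation}\label{one}
\big|\E\langle g(y),\rho(W(x,y))f(x)\rangle\big|\le1-\eta .
\end{equation}

To prove it, put $\kappa=2tC^2\theta$. The operator $\rho(W)$ is a product of $C^2$ unitary exponentials whose generators have norms summing to at most $\kappa$. Scale all the generators by a parameter in $[0,1]$. The first two derivatives of the product with respect to this parameter have norms at most $\kappa$ and $\kappa^2$, so
\begin{gather}
\|\rho(W)-1\|\le\kappa,\nonumber\\
\Big\|\rho(W)-1-i\theta\sum_ax_ay_a\hat\Pi_a\Big\|\le\frac{\kappa^2}{2}.\label{taylor}
\end{gather}

Suppose that (\ref{one}) fails, and choose the overall phase of $g$ to make the mean positive. Writing $\|\cdot\|_2$ for the root mean square norm, we have $\|\rho(W)f-g\|_2\le\sqrt{2\eta}\le\kappa^2$. It follows that $\|f-g\|_2\le2\kappa$. By independence, some unit vector $v=g(y_0)$ then satisfies $\|f-v\|_2\le2\kappa$. Insert (\ref{taylor}) into the identity
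\begin{equation}
\rho(W)f=f+[\rho(W)-1](f-v)+[\rho(W)-1]v .
\end{equation}
This shows that the random vector
\begin{equation}
\Delta=f(x)-g(y)+i\theta\sum_ax_ay_a\hat\Pi_av
\end{equation}
has $\|\Delta\|_2\le\kappa^2+2\kappa^2+\kappa^2/2\le4\kappa^2$.

We isolate a single term of $\Delta$ by conditioning $x$ and $y$ in opposite orders, a device familiar from direct-sum arguments \cite{BBCR}. Put
\begin{equation}
\xi_a=x_a-\E[x_a|x_{<a}],\quad \zeta_a=y_a-\E[y_a|y_{>a}],
\end{equation}
and let $r_a,s_a\in[0,1]$ be their standard deviations. Both variables have zero mean, so $\xi_a\zeta_af(x)$ and $\xi_a\zeta_ag(y)$ have zero mean. Moreover, $\E[\xi_ax_{a'}]=0$ for $a'<a$, and $\E[\zeta_ay_{a'}]=0$ for $a'>a$. Only the term $a'=a$ survives, and
\begin{equation}
\E[\xi_a\zeta_a\Delta]=i\theta\,r_a^2s_a^2\,\hat\Pi_av .
\end{equation}
The Cauchy-Schwarz inequality now gives
\begin{equation}\label{small}
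r_as_a\|\hat\Pi_av\|\le4\kappa^2/\theta .
\end{equation}

The entropy of a variable with values $\pm1$ is at most its standard deviation. The chain rule and Jensen's inequality therefore give $H(x)\le\sum_ar_a$ and $H(y)\le\sum_as_a$. Since $r_a+s_a\le1+r_as_a$, the hypothesis implies $\sum_ar_as_a\ge2\epsilon n$. Thus at least $\epsilon n$ labels have $r_as_a\ge\epsilon$. For each of them (\ref{small}) yields
\begin{equation}
\|\hat\Pi_av\|\le4C^5L^{-56}\le L^{-55}.
\end{equation}
This contradicts Lemma 2 and proves Lemma 3.

An algorithm may correlate the settings of different rounds, so (\ref{one}) cannot simply be multiplied $k$ times. We first convert it into a norm inequality. Put $n'=(1-2\epsilon)n$, and define $p\le2\le q$ by
\begin{equation}\label{pq}
2^{-n'/q}=1-\eta,\qquad \frac1p+\frac1q=1 .
\end{equation}
From now on the settings are again uniform, and $\|f\|_p=(\E\|f(x)\|^p)^{1/p}$.

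{\bf Lemma 4.} {\it For all functions $f,g:\{\pm1\}^{kn}\to V$,}
\begin{equation}\label{many}
\big|\E\langle g(y),\rho(U(x,y))f(x)\rangle\big|\le(1-\eta)^k\|f\|_p\|g\|_p .
\end{equation}

Consider first a single round and nonzero $f,g$. Let $H_f$ and $H_g$ be the entropies of the distributions proportional to $\|f(x)\|$ and $\|g(y)\|$. For the density $\mu=\|f(x)\|/\|f\|_1$, Jensen's inequality gives $\E\mu^p\ge2^{(p-1)(n-H_f)}$. Equivalently,
\begin{equation}\label{jensen}
\|f\|_1\le2^{-(n-H_f)/q}\|f\|_p ,
\end{equation}
and likewise for $g$. If $H_f+H_g\ge(1+2\epsilon)n$, apply Lemma 3 to these distributions and to the directions of $f$ and $g$. It bounds the left-hand side of (\ref{many}) by $(1-\eta)\|f\|_1\|g\|_1$, which is enough. Otherwise, the trivial bound $\|f\|_1\|g\|_1$ is at most $2^{-n'/q}\|f\|_p\|g\|_p$ by (\ref{jensen}), which is enough by (\ref{pq}).

For several rounds we use the tensorization argument of Bonami and Beckner \cite{BB}. Let $({\cal K}_jf)(y)=\E_x\rho(U(x,y))f(x)$, with $U$ a product of $j$ rounds. By duality, we have just proved $\|{\cal K}_1f\|_q\le(1-\eta)\|f\|_p$. Let $h(y^{<j},x^j)$ be the result of applying ${\cal K}_{j-1}$ to the first $j-1$ arguments of $f$. Then ${\cal K}_jf$ is obtained by applying ${\cal K}_1$ to the last argument of $h$. By induction,
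\begin{align}
\|{\cal K}_jf\|_q&\le(1-\eta)\big\|\,\|h\|_{p,\,x^j}\big\|_{q,\,y^{<j}}\nonumber\\
&\le(1-\eta)\big\|\,\|h\|_{q,\,y^{<j}}\big\|_{p,\,x^j}\nonumber\\
&\le(1-\eta)^j\|f\|_p .
\end{align}
The middle step is Minkowski's inequality, valid because $q\ge p$. H\"older's inequality then proves Lemma 4.

It remains to find a quantity that is large in QM but small for an algorithm with little traffic. For a unit vector $\phi$ let $v_\phi=\Pi_\phi^{\otimes t}-1/D$, which lies in $V$ and has norm at most 1. Define
\begin{equation}\label{F}
F(x,z)=D|\langle\phi|\psi\rangle|^{2t}-1=D\langle v_\phi,\rho(U)v_{\psi_0}\rangle .
\end{equation}
Clearly $F\ge-1$. By (\ref{mom}), $\E F=0$, $\E|F|\le2$, and
\begin{equation}
\E[FP]=\frac{t+1}{t+N}-\frac1N\ge1-\frac2L .
\end{equation}
Every algorithm satisfying (\ref{err}) therefore has
\begin{equation}\label{qm}
\E[Fb]\ge1-2\delta-2/L .
\end{equation}

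We bound the same quantity from above by discarding unusually informative records, in the spirit of \cite{BW}. For a given $\tau$, put
\begin{equation}
\mu(x)=\frac{\Pr(x|\tau)}{\Pr(x)},\qquad \nu(z)=\frac{\Pr(z|\tau)}{\Pr(z)} .
\end{equation}
Conditional independence gives $I=\E\log\mu+\E\log\nu$, where the means are over the joint distribution of $\tau$, $x$, and $z$. Let $\log^+$ be the positive part of $\log$, and put $J=\lceil\log^+\mu\rceil$. Since $s\log(1/s)\le1$ on $[0,1]$, replacing $\log$ by $\log^+$ raises each of the two means by at most 1. Hence $\E[J+\log^+\nu]\le I+3$.

Put $c=(1-\epsilon)kn'$, and let $\chi$ be the indicator of the event $J+\log^+\nu\le c$. By Markov's inequality, $\Pr(\chi=0)\le(I+3)/c$. Using $\E F=0$ and $-F(1-b)\le1$, we find
\begin{equation}\label{split}
\E[Fb]=-\E[F(1-b)]\le\frac{I+3}{c}+\big|\E[F(1-b)\chi]\big| .
\end{equation}

To estimate the last term, fix $\tau$ and put $e(z)=\E[1-b\,|\,\tau,z]\in[0,1]$. For integers $0\le j\le c$ define
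\begin{align}
f_j(x)&=\mu(x)\,{\bf 1}[J=j]\,v_{\psi_0},\nonumber\\
g_j(y)&=\E_\phi\big\{\nu(z)e(z)\,{\bf 1}[\log^+\nu(z)\le c-j]\,v_\phi\big\},
\end{align}
where $z=(y,\phi)$. Given $\tau$, the variable $x$ is independent of $(z,b)$. Together with (\ref{F}), this gives
\begin{equation}
\E[F(1-b)\chi\,|\,\tau]=D\sum_j\E_{x,y}\langle g_j,\rho(U)f_j\rangle ,
\end{equation}
with $x,y$ uniform on the right. Both $f_j$ and $g_j$ have 1-norm at most 1, and their values have norms at most $2^j$ and $2^{c-j}$, respectively. Thus $\|f_j\|_p\|g_j\|_p\le2^{c/q}=(1-\eta)^{-(1-\epsilon)k}$. Lemma 4 and (\ref{split}) now give
\begin{equation}\label{bell}
\E[Fb]\le\frac{I+3}{c}+(c+1)D(1-\eta)^{\epsilon k}.
\end{equation}

This inequality holds for every distributed algorithm and plays the role of a Bell inequality. Its last term is exponentially small, because $D\le4^{L^3}$, $(1-\eta)^{\epsilon k}\le\exp(-\epsilon L^4)$, and $c$ is bounded by a polynomial in $L$. Since $c=(1-\epsilon)(1-2\epsilon)M$, comparing (\ref{qm}) with (\ref{bell}) gives (\ref{main}). The theorem is proved.

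The result has definite limits. It concerns interacting particles on a lattice, and it assumes that the initial data of the algorithm do not depend on the settings. The duration of the experiment is polynomial but far from practical. Also, the theorem does not contradict the Deutsch-Hayden formulation, which is a distributed algorithm of zero error. It shows that the history of the Heisenberg operators next to $\partial{\cal R}$ contains at least $[1-o(1)]M$ bits about the settings, and that no other choice of elements can avoid this.

As an aside, this flux is not a consequence of a large state space or of computational difficulty. The wave function in our experiment has only $O(L^2)$ components, and $P(x,z)$ can be evaluated with polynomially many arithmetic operations. Nor does the flux correspond to a signal. Observable correlations between spacetime regions obey an area law \cite{kull}, and the two halves of our chain are coupled through a single link.

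In summary, classical particles and a single quantum particle can be computed with a flux of information proportional, up to a logarithm, to the area of a surface. Two quantum particles require a flux proportional to the enclosed volume, even for a rough prediction of one probability. The algorithmic nonlocality conjecture therefore holds whenever the capacity of a link grows more slowly than the linear size of the system. For the experiment constructed here, exporting every choice made in the region is asymptotically the cheapest exact algorithm.

\end{document}
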